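\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\dow}{{\downarrow}}
\newcommand{\dpl}{{\downarrow^{+}}}
\newcommand{\dst}{{\downarrow^{*}}}
\newcommand{\step}{{\Downarrow}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\XP}{\mathrm{XPath}_{=}}
\newcommand{\Lp}{\mathcal L_{+}}
\newcommand{\Ls}{\mathcal L_{*}}
\newcommand{\Ld}{\mathcal L_{\downarrow}}
\newcommand{\Lr}{\mathcal L_{\mathrm{reg}}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\ax}[1]{\textsf{#1}}

\title{Axiomatizations for downward XPath with descendant\\ on finite data trees}
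\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which downward fragments of XPath with data tests by `equality' and `inequality' have a finite equational axiomatization over finite data trees. The fragment with the `descendant' axis has one, and so does the fragment with `descendant-or-self', both for node and for path expressions. When `child' is present together with one of these axes, no finite set of axiom schemes suffices, even for node expressions. For this language we obtain a sound and complete system by adding two induction rules, of which only one is needed for node expressions. The system with both rules remains complete when the Kleene star may be applied to any path expression.
\end{abstract}

\section{Introduction}

An XML document can be modelled as a \emph{data tree}: a finite tree in which each node has a label from a finite alphabet and a value from an infinite domain. XPath queries such a tree by moving along \emph{axes}. The downward axes are `child' ($\dow$), `descendant' ($\dpl$) and `descendant-or-self' ($\dst$). Without data, XPath is a modal logic whose diamonds $\tup{\alpha}$ are indexed by path expressions. The language $\XP$ adds the diamonds $\tup{\alpha=\beta}$ and $\tup{\alpha\neq\beta}$, which say that some $\alpha$-path and some $\beta$-path from the current node end in equal, respectively different, values. A complete equational axiomatization is a set of rewrite rules that can transform a query into any equivalent one.

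Abriola, Descotte, Fervari and Figueira~\cite{ADFF} found such an axiomatization for $\XP(\dow)$, and left the `descendant' axis as an open problem. Their proof is an induction on the depth to which an expression can see. With a transitive axis there is no such bound. Moreover, a value compared at the root may be carried along an arbitrarily long path by local equalities, and the language cannot refer to that value from the nodes of the path.

\subsection{Contributions}

We solve the problem for every set of downward axes.

\begin{theorem}\label{thm:main}
Let $A\subseteq\{\dow,\dpl,\dst\}$ be nonempty. Over finite data trees:
\begin{enumerate}
\item If $A=\{\dow\}$ or $\dow\notin A$, then $\XP(A)$ has a finite equational axiomatization of its node and path equivalences.
\item Otherwise it has none, not even of its node equivalences.
\item In the latter case, finitely many axiom schemes and two induction rules are sound and complete for node and path equivalences. One of the rules suffices for node equivalences.
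\item The same schemes and the two rules are sound and complete for the extension of $\XP(\dow)$ with the Kleene star.
\end{enumerate}
\end{theorem}

The case $A=\{\dow\}$ is the theorem of~\cite{ADFF}; the other cases are proved here. The rules have no side conditions and use no auxiliary symbols. One is the star induction rule of Kleene algebra. The other is an induction rule for sets of data values.

\subsection{Related Work}

The data-free single-axis fragments, and full data-free Core XPath, were axiomatized by ten Cate, Litak and Marx~\cite{CLM}. Our navigational axioms follow theirs, and our data axioms are those of~\cite{ADFF} or variants of them. Abriola, Figueira and Gonz\'alez~\cite{AFG} treat the `child' axis with more general comparison relations. Areces and Fervari~\cite{AF} axiomatize XPath with nominals and one-step axes. They also show that this language has no \emph{strongly} complete finitary first-order axiomatization over trees, whereas item~2 above concerns the derivation of single equivalences.

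For a transitive axis with data, the closest result is the sequent calculus of Baelde, Lunel and Schmitz~\cite{BLS} for DataGL on finite data trees. It covers the comparisons $\tup{\eps=\dpl[\varphi]}$ and $\tup{\eps\neq\dpl[\varphi]}$, in which one side is the current node and the other is a single step.

Figueira~\cite{Fig} proved that satisfiability of downward XPath is \textsc{ExpTime}-complete, also with the Kleene star. Describing a data value by the automaton states that reach it comes from that work. Copying subtrees with fresh values is used both there and in~\cite{ADFF}. Our use of L\"ob's axiom to build finite trees follows~\cite{BMR}.

\subsection{Organization}

\S\ref{sec:prelim} fixes the languages and the notion of derivation. \S\ref{sec:pos} gives the axiomatic systems (\S\ref{sec:ax}), a normal form for path expressions (\S\ref{sec:nf}) and the completeness proof (\S\ref{sec:compl}). \S\ref{sec:neg} proves item~2 of Theorem~\ref{thm:main}, and \S\ref{sec:concl} lists what remains open. One automata-theoretic lemma is proved in Appendix~\ref{app}.

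\section{Preliminaries}\label{sec:prelim}

\paragraph{Syntax.}
Fix a finite nonempty set $\mathbb A$ of labels. The path and node expressions of $\XP(A)$ are
\begin{align*}
\alpha,\beta&::=\eps\mid\delta\mid[\varphi]\mid\alpha\beta\mid\alpha\cup\beta &&(\delta\in A)\\
\varphi,\psi&::=a\mid\neg\varphi\mid\varphi\wedge\psi\mid\tup\alpha\mid\tup{\alpha=\beta}\mid\tup{\alpha\neq\beta}&&(a\in\mathbb A).
\end{align*}
We put $\true=\tup\eps$, $\false=\neg\true$ and $\bot=[\false]$. The symbol $\bowtie$ stands for $=$ or $\neq$. The \emph{tests} of $\alpha$ are the $\varphi$ such that $[\varphi]$ occurs in $\alpha$ outside any other test.

\paragraph{Data trees and semantics.}
A \emph{data tree} is a finite rooted tree in which each node $x$ has one label and a value $\val(x)$ from an infinite set. A path expression denotes a binary relation $\sem\alpha$ on nodes. The expression $\eps$ denotes the identity, $[\varphi]$ the identity on the nodes satisfying $\varphi$, and $\dow,\dpl,\dst$ the child relation and its transitive and reflexive-transitive closures. Concatenation is composition and $\cup$ is union. Put
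\[D_x(\alpha)=\{\val(y)\mid(x,y)\in\sem\alpha\}.\]
Then $\tup\alpha$ holds at $x$ if $D_x(\alpha)\neq\emptyset$, and $\tup{\alpha\bowtie\beta}$ holds at $x$ if $d\bowtie d'$ for some $d\in D_x(\alpha)$ and $d'\in D_x(\beta)$. Truth at $x$ depends only on the subtree at $x$, and is invariant under injective renaming of values. We write $D_M(\alpha)$ for $D_x(\alpha)$ when $x$ is the root of $M$. An equivalence $\varphi\equiv\psi$ or $\alpha\equiv\beta$ is \emph{valid} if its sides have the same denotation in every data tree.

\paragraph{Inference rules.}
A \emph{term} is an expression that may contain node and path metavariables, and a \emph{scheme} is an equivalence between terms. A scheme is \emph{sound} if all its instances are valid. Equational logic derives equivalences from instances of schemes by reflexivity, symmetry, transitivity and replacement. A \emph{finite equational axiomatization} is a finite set of sound schemes from which all valid equivalences are so derived. We write $\varphi\le\psi$ for $\varphi\vee\psi\equiv\psi$, and $\alpha\le\beta$ for $\alpha\cup\beta\equiv\beta$. A node expression $\varphi$ is \emph{consistent} if $\varphi\equiv\false$ is not derivable.

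\paragraph{Four languages.}
The equivalences $\dst\equiv\eps\cup\dpl$ and $\dpl\equiv\dow\dst$ make several fragments interdefinable. An axiomatization passes between such fragments by translating its schemes and rules and adding the defining equivalences. So for the positive results it is enough to consider
\[\Lp=\XP(\dpl),\qquad\Ls=\XP(\dst),\qquad\Ld=\XP(\dow,\dst),\]
and the language $\Lr$ that extends $\XP(\dow)$ with the reflexive-transitive closure $\alpha^*$ of any path expression. We regard $\Ld$ as the part of $\Lr$ in which only $\dow$ is starred. In these two languages $\dpl$ abbreviates $\dow\dst$. The \emph{step} $\step$ is $\dpl$ in $\Lp$, $\dst$ in $\Ls$, and $\dow$ in $\Ld$ and $\Lr$.

\section{Axiomatic Systems for the Descendant Axes}\label{sec:pos}

\subsection{Axiomatization}\label{sec:ax}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
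\hline
\multicolumn{2}{l}{\bf Basic axiom schemes}\\
\ax{Bool}& a finite equational basis for Boolean algebras, with top $\true$\\
\ax{Lb}& $\true\equiv\bigvee_{a\in\mathbb A}a$,\quad $a\wedge a'\equiv\false$ for $a\neq a'$\\
\ax{Sr}& the laws of idempotent semirings, with unit $\eps$ and absorbing zero $\bot$\\
\ax{Ts}& $[\true]\equiv\eps$,\quad $[\varphi\vee\psi]\equiv[\varphi]\cup[\psi]$,\quad $[\varphi\wedge\psi]\equiv[\varphi][\psi]$\\
\ax{Dm}& $\tup{[\varphi]}\equiv\varphi$,\quad $\tup{\alpha\cup\beta}\equiv\tup\alpha\vee\tup\beta$,\quad $\tup{\alpha\beta}\equiv\tup{\alpha[\tup\beta]}$,\quad $[\tup\alpha]\alpha\equiv\alpha$\\
\hline
\multicolumn{2}{l}{\bf Axiom schemes for data}\\
\ax{D1}& $\tup{\alpha\bowtie\beta}\equiv\tup{\beta\bowtie\alpha}$\\
\ax{D2}& $\tup{\alpha\cup\beta\bowtie\gamma}\equiv\tup{\alpha\bowtie\gamma}\vee\tup{\beta\bowtie\gamma}$\\
\ax{D3}& $\tup{[\varphi]\alpha\bowtie\beta}\equiv\varphi\wedge\tup{\alpha\bowtie\beta}$\\
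\ax{D4}& $\tup{\eta[\tup{\alpha\bowtie\beta}]}\le\tup{\eta\alpha\bowtie\eta\beta}$\\
\ax{D5}& $\tup\alpha\wedge\tup\beta\equiv\tup{\alpha=\beta}\vee\tup{\alpha\neq\beta}$\\
\ax{D6}& $\tup\alpha\equiv\tup{\alpha=\alpha}$\\
\ax{D7}& $\tup{\eps\neq\eps}\equiv\false$\\
\ax{D8}& $\tup{\alpha\neq\alpha}\wedge\tup\beta\le\tup{\alpha\neq\beta}$\\
\ax{D9}& $\tup{\gamma\bowtie\eta[\neg\tup{\alpha\neq\alpha}\wedge\tup{\alpha=\beta}]\alpha}\le\tup{\gamma\bowtie\eta\beta}$\\
\ax{D10}& $\tup{\gamma=\eta[\tup\alpha\wedge\neg\tup{\alpha=\beta}]\beta}\le\tup{\gamma\neq\eta\alpha}$\\
\hline
\multicolumn{2}{l}{\bf Axiom schemes for the axes}\\
\ax{Tr}& $\dpl\dpl\le\dpl$\\
\ax{Rt}& $\eps\le\dst$,\quad $\dst\dst\le\dst$\\
\ax{Unf}& $\alpha^*\equiv\eps\cup\alpha\alpha^*$\\
\ax{L\"ob}& $\tup{\dpl[\varphi]}\le\tup{\dpl[\varphi\wedge\neg\tup{\dpl[\varphi]}]}$\\
\ax{Min}& $\tup{\dst[\varphi]}\le\tup{\dst[\varphi\wedge\neg\tup{\dst[\neg\varphi]\dst[\varphi]}\wedge\neg\tup{\eps\neq\dst[\varphi]}]}$\\
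\hline
\end{tabular}
\caption{The axiom schemes.}\label{tab:ax}
\end{table}

All four systems contain the first two blocks of Table~\ref{tab:ax}. The system for $\Lp$ adds \ax{Tr} and \ax{L\"ob}. The system for $\Ls$ adds \ax{Rt} and \ax{Min}. The systems for $\Ld$ and $\Lr$ add \ax{Rt}, \ax{Unf}, \ax{L\"ob} and the rules
\[
\ax{PInd}\ \ \frac{\alpha\beta\le\beta}{\alpha^*\beta\le\beta}
\qquad\qquad
\ax{DInd}\ \ \frac{\tup{\eps=\dow\alpha\beta}\le\tup{\eps=\dow\beta}}{\tup{\gamma\bowtie\eta\alpha^*\beta}\le\tup{\gamma\bowtie\eta\beta}}\,.
\]
In $\Ld$, the expression $\alpha$ in \ax{Unf} and in the rules is $\dow$.

\begin{proposition}[Soundness]\label{prop:sound}
Every derivable equivalence is valid.
\end{proposition}
\begin{proof}
The schemes and \ax{PInd} are checked directly. For \ax{L\"ob} and \ax{Min}, choose a $\varphi$-node without proper $\varphi$-descendants. Suppose that the premise of \ax{DInd} is valid, and let $d\in D_x(\alpha\beta)$ at some node $x$ of some tree. Place the subtree at $x$ below a new root with value $d$ and no other child. The premise, read at the new root, gives $d\in D_x(\beta)$. So $D_x(\alpha\beta)\subseteq D_x(\beta)$ at all nodes of all trees. By induction $D_x(\alpha^j\beta)\subseteq D_x(\beta)$ for all $j$, and the conclusion is valid.
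\end{proof}

For the rest of \S\ref{sec:pos} we fix one of the four systems, and $\equiv$ and $\le$ mean derivability in it. We use the basic schemes and \ax{D1}--\ax{D3} without mention. We identify path expressions up to associativity and the unit laws for concatenation.

Write $\alpha\sqsubseteq\beta$ if $\tup{\gamma\bowtie\eta\alpha}\le\tup{\gamma\bowtie\eta\beta}$ for all $\gamma$ and $\eta$ and for both comparisons. This is the syntactic counterpart of $D_x(\alpha)\subseteq D_x(\beta)$. The following is immediate, using \ax{D9} for (c) and \ax{DInd} for (d).

\begin{fact}\label{fact:incl}
The relation $\sqsubseteq$ is a preorder that contains $\le$, and:
\begin{enumerate}
\item[(a)] $\alpha\cup\beta\sqsubseteq\gamma$ if $\alpha\sqsubseteq\gamma$ and $\beta\sqsubseteq\gamma$; and $\eta\alpha\sqsubseteq\eta\beta$ if $\alpha\sqsubseteq\beta$;
\item[(b)] $\tup{\alpha\bowtie\beta}\le\tup{\alpha'\bowtie\beta'}$ if $\alpha\sqsubseteq\alpha'$ and $\beta\sqsubseteq\beta'$;
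\item[(c)] $[\varphi]\alpha\sqsubseteq\beta$ if $\varphi\le\neg\tup{\alpha\neq\alpha}\wedge\tup{\alpha=\beta}$;
\item[(d)] in $\Ld$ and $\Lr$, $\alpha^*\beta\sqsubseteq\beta$ if $\alpha\beta\sqsubseteq\beta$.
\end{enumerate}
\end{fact}

\subsection{Normal forms}\label{sec:nf}

\paragraph{Derivatives.}
A \emph{valuation} $t$ gives truth values to the tests under consideration. Let $L(\alpha)$ be the set of words $t_0\dots t_n$ of valuations such that $\alpha$ relates the two ends of a chain $x_0\to\dots\to x_n$ when tests are evaluated at $x_i$ according to $t_i$. We use partial derivatives~\cite{Ant}, adapted to tests as in~\cite{Koz}:
\[
\begin{array}{c|cccccccc}
&\eps&[\varphi]&\dow&\dpl&\dst&\alpha\cup\beta&\alpha\beta&\alpha^*\\\hline
o_t&1&t(\varphi)&0&0&1&o_t(\alpha)\vee o_t(\beta)&o_t(\alpha)\wedge o_t(\beta)&1\\
\partial_t&\emptyset&\emptyset&\{\eps\}&\{\eps,\dpl\}&\{\dst\}&\partial_t\alpha\cup\partial_t\beta&(\partial_t\alpha)\beta\cup\Delta&(\partial_t\alpha)\alpha^*
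\end{array}
\]
Here $\Delta=\partial_t\beta$ if $o_t(\alpha)=1$, and $\Delta=\emptyset$ otherwise. Write $\alpha\to_t\beta$ for $\beta\in\partial_t\alpha$. As usual, an expression has finitely many iterated derivatives, their tests are among its own, and
\begin{equation}\label{eq:lang}
t\in L(\alpha)\iff o_t(\alpha)=1,\qquad tw\in L(\alpha)\iff w\in L(\beta)\text{ for some }\beta\in\partial_t\alpha .
\end{equation}

\paragraph{Atoms.}
Suppose we are given finitely many expressions. Let $Q$ be the closure under derivatives of $\eps$ and their path subexpressions. Let $\Phi$ consist of their node subexpressions, the labels, and all $\tup{q\bowtie q'}$ with $q,q'\in Q$. An \emph{atom} is a consistent conjunction that contains, for each $\varphi\in\Phi$, either $\varphi$ or $\neg\varphi$. In the first case we write $\varphi\in t$. Atoms are valuations, each contains exactly one label, and their disjunction is $\true$. A structural induction on $q$, using the axioms for the axes, gives
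\begin{equation}\label{eq:der}
[t]\le q\ \text{ if }o_t(q)=1,\qquad\qquad[t]\step q'\le q\ \text{ if }q\to_tq'.
\end{equation}
A nonempty word of atoms is \emph{coherent} if $t\wedge\tup{\step[s]}$ is consistent for each of its factors $ts$. Note that $[t]\step[s]\equiv\bot$ when $ts$ is not coherent. Everything in this subsection remains true if $\Phi$ is enlarged by finitely many node expressions and $Q$ is kept.

For an atom $t$ put $E_t(q)=\{q'\in Q\mid\tup{q=q'}\in t\}$. A \emph{$t$-clique} is a set $C\subseteq Q$ with $\tup{q=q'}\in t$ for all $q,q'\in C$. We call $q$ \emph{live} in $t$ if $\tup{q=q}\in t$. We call it a \emph{name} of $t$ if, in addition, $\tup{q\neq q}\notin t$. Thus a name reaches exactly one data value.

\begin{lemma}\label{lem:local}
Let $t,s$ be atoms.
\begin{enumerate}
\item[(a)] $\eps$ is a name of $t$, and $q\in E_t(\eps)$ whenever $o_t(q)=1$.
\item[(b)] Let $p$ be a name of $t$. Then $E_t(p)$ is a $t$-clique, and $[t]p\sqsubseteq q$ for each $q\in E_t(p)$. If such a $q$ is a name, then $E_t(q)=E_t(p)$ and $\tup{p\neq q}\notin t$.
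\item[(c)] If $q,q'$ are live in $t$ and $\tup{q\neq q'}\notin t$, then both are names and $q'\in E_t(q)$.
\item[(d)] If $ts$ is coherent, $q\to_tq_1$, $q'\to_tq_1'$ and $\tup{q_1\bowtie q_1'}\in s$, then $\tup{q\bowtie q'}\in t$.
\item[(e)] Let $p$ be a name of $t$, let $p\to_tp_1$ with $p_1$ live in $s$, and let $q_1\in Q$. If $t\wedge\tup{p=\step[s]q_1}$ is consistent, then $\tup{p_1=q_1}\in s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) follows from \ax{D6}, \ax{D7} and \eqref{eq:der}, and item (c) from \ax{D5}, \ax{D6} and \ax{D8}.

(b) Fact~\ref{fact:incl}(c) gives $[t]p\sqsubseteq q$, so $t\wedge\tup{q'\bowtie p}\le\tup{q'\bowtie q}$ for all $q'$. For equality this says $E_t(p)\subseteq E_t(q)$. Hence $E_t(p)$ is a clique, and $E_t(p)=E_t(q)$ if $q$ is a name. For inequality, take $q'=q$.

(d) By \ax{D4} and \eqref{eq:der}, $t\wedge\tup{\step[s]}\le t\wedge\tup{\step q_1\bowtie\step q_1'}\le t\wedge\tup{q\bowtie q'}$, and the first expression is consistent.

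(e) Otherwise $s\le\tup{p_1}\wedge\neg\tup{p_1=q_1}$. Then \ax{D10} and \eqref{eq:der} give $t\wedge\tup{p=\step[s]q_1}\le t\wedge\tup{p\neq\step p_1}\le t\wedge\tup{p\neq p}\equiv\false$.
\end{proof}

\paragraph{Profiles.}
For $C\subseteq Q$ let $\pre_tC=\{q\in Q\mid q\to_tq'\text{ for some }q'\in C\}$. The \emph{profile} of a coherent word is defined by
\[
P(t)=E_t(\eps),\qquad
P(tw)=\begin{cases}E_t(p)&\text{if $\pre_tP(w)$ contains a name $p$ of $t$,}\\ \pre_tP(w)&\text{otherwise.}\end{cases}
\]
Informally, it is the set of $q\in Q$ that are forced to reach the value at the end of a path described by the word. By induction and Lemma~\ref{lem:local}(b,d), the profile is well defined and is a clique of the first letter $t$. Also $\pre_tP(w)\subseteq P(tw)$, and a profile that contains a name $p$ of $t$ equals $E_t(p)$. By \eqref{eq:lang}, $w\in L(q)$ implies $q\in P(w)$. Finally, \eqref{eq:der} and Lemma~\ref{lem:local}(b) give
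\begin{equation}\label{eq:step}
\text{if $\beta\sqsubseteq p$ for all $p\in P(w)$, then $[t]\step\beta\sqsubseteq q$ for all $q\in P(tw)$.}
\end{equation}

\begin{theorem}[Normal form]\label{thm:nf}
One can assign path expressions $\theta_w$ and $\mu_w$ to the coherent words $w$ so that the following hold for all $q\in Q$.
\begin{enumerate}
\item[(N1)] $q\le\bigcup_{w\in W}\theta_w$ for a finite set $W\subseteq L(q)$ of coherent words, and $\theta_w\le q$ whenever $w\in L(q)$.
\item[(N2)] $q\sqsubseteq\bigcup_{w\in W}\mu_w$ for a finite set $W\subseteq L(q)$ of coherent words.
\item[(N3)] If $w$ begins with $t$, then $\mu_w\equiv[t]\mu_w$, and $\mu_w\sqsubseteq p$ for all $p\in P(w)$. If $w=tv$ and $v$ begins with $s$, then $\mu_w\sqsubseteq\step[s]p$ for all $p\in P(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof for $\Lp$ and $\Ls$]
For $w=t_0\dots t_n$ put $\theta_w=\mu_w=[t_0]\step[t_1]\cdots\step[t_n]$. Distribute $q$ into a union of expressions $[\varphi_0]\step[\varphi_1]\cdots\step[\varphi_n]$, split each test into atoms, and drop the incoherent words. This gives (N2) and the first half of (N1). The second half follows from \eqref{eq:lang} and \eqref{eq:der}. Item (N3) follows by induction on $w$ from Lemma~\ref{lem:local}(b) and \eqref{eq:step}.
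\end{proof}

In $\Ld$ and $\Lr$ we must summarize arbitrarily long words by finitely many expressions. For a possibly empty word $u$ of atoms, let $\to_u$ be the composite of the relations $\to_t$ on $Q$ along $u$. Let $\lambda$ be the empty word. The next lemma is proved in Appendix~\ref{app}; in $\Ld$ its proof uses neither induction rule.

\begin{lemma}\label{lem:seg}
In $\Ld$ and $\Lr$ there are path expressions $\sigma_u$, only finitely many of them distinct, such that $\eps\le\sigma_\lambda$, $[t]\dow\sigma_u\le\sigma_{tu}$, and $\sigma_uq'\le q$ whenever $q\to_uq'$.
\end{lemma}

\begin{lemma}\label{lem:cover}
In $\Ld$ or $\Lr$, let $\preceq$ be $\le$ or $\sqsubseteq$. Let $(f_w)$ be a family of path expressions, indexed by the coherent words, with finitely many distinct members. Suppose that $f_w\equiv[t]f_w$ when $w$ begins with $t$, that $[t]\preceq f_t$, and that $[t]\dow f_w\preceq f_{tw}$ when $tw$ is coherent. Then $q\preceq\bigcup\{f_w\mid w\in L(q)\text{ coherent}\}$ for all $q\in Q$.
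\end{lemma}
\begin{proof}
If $v$ ends with the first letter of $w$, let $v\diamond w$ be $vw$ with one copy of that letter removed. We show by induction on $\alpha$, with tests in $\Phi$, that
\[\alpha f_w\preceq\bigcup\{f_{v\diamond w}\mid v\in L(\alpha),\ v\diamond w\text{ defined and coherent}\}.\]
The cases of $\eps$, tests and unions are immediate. For $\dow$, write $\dow f_w\equiv\bigcup_t[t]\dow f_w$; the terms with $tw$ incoherent vanish. For $\alpha\beta$, apply the claim to $\beta$, multiply on the left by $\alpha$, and apply the claim to $\alpha$. For $\alpha^*$, let $X$ be the required right-hand side. Then $f_w\le X$, and $\alpha X\preceq X$ by the claim for $\alpha$. So $\alpha^*f_w\preceq\alpha^*X\preceq X$ by \ax{PInd} or by Fact~\ref{fact:incl}(d). The lemma follows because $q\equiv\bigcup_tq[t]\preceq\bigcup_tqf_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf} for $\Ld$ and $\Lr$]
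Let $w=t_0\dots t_n$. Put $\theta_w=[t_0]\sigma_{t_0\dots t_{n-1}}[t_n]$. By Lemma~\ref{lem:seg} this family satisfies the hypotheses of Lemma~\ref{lem:cover} for $\le$. If $w\in L(q)$, then $q\to_{t_0\dots t_{n-1}}q'$ for some $q'$ with $[t_n]\le q'$, so $\theta_w\le q$. This proves (N1).

Let $i$ be least such that $P(t_i\dots t_n)$ contains a name of $t_i$; the index $n$ qualifies. Let $p$ be the first such name in a fixed ordering of $Q$, let $u=t_0\dots t_{i-1}$, and put
\[m_w=[t_0]\,\sigma_u\,[t_i]\,p .\]
So $m_w$ follows $w$ until its final value has a name, and then uses the name. There are finitely many such expressions. They have three properties.
\begin{itemize}
\item $m_w\sqsubseteq q$ for all $q\in P(w)$. By the choice of $i$ we have $q\to_uq'$ for some $q'\in P(t_i\dots t_n)=E_{t_i}(p)$. Hence $m_w\sqsubseteq\sigma_uq'\le q$.
\item $[t]\sqsubseteq m_t$. This follows from Lemma~\ref{lem:local}(a,b) and $\eps\le\sigma_\lambda$.
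\item $[t]\dow m_w\sqsubseteq m_{tw}$ when $tw$ is coherent. If $P(tw)$ contains no name of $t$, this follows from $[t]\dow\sigma_u\le\sigma_{tu}$. Otherwise let $p'$ be its first name. The first property and \eqref{eq:step} give $[t]\dow m_w\sqsubseteq[t]p'\le m_{tw}$.
\end{itemize}
Now put $\mu_t=[t]$ and $\mu_{tw}=[t]\dow m_w$. Then $\mu_w\sqsubseteq m_w$ for all $w$, so $(\mu_w)$ satisfies the hypotheses of Lemma~\ref{lem:cover} for $\sqsubseteq$. This gives (N2). Item (N3) follows from the first property.
\end{proof}

\subsection{Completeness for node and path expressions}\label{sec:compl}

Every node of a data tree satisfies exactly one atom, by soundness; we call it the \emph{type} of the node. A \emph{model} of $t$ is a data tree whose root has type $t$. We state the main lemma first and prove it in \S\ref{sec:model}.

\begin{lemma}\label{lem:main}
Every atom has a model, and every coherent word is the sequence of types along a descending path in some data tree.
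\end{lemma}

\begin{theorem}[Completeness]\label{thm:compl}
In each of $\Lp$, $\Ls$, $\Ld$ and $\Lr$, a node or path equivalence is derivable if and only if it is valid. For node equivalences of $\Ld$ the rule \ax{PInd} can be omitted.
\end{theorem}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}. For completeness it suffices to derive the valid inequalities. Build $Q$ and $\Phi$ from the two sides.

If $\varphi\le\psi$ is not derivable, some atom contains $\varphi$ and $\neg\psi$. A model of that atom shows that $\varphi\le\psi$ is not valid.

Suppose that $\alpha\le\beta$ is valid. By (N1), $\alpha\le\bigcup_{w\in W}\theta_w$ for a set $W\subseteq L(\alpha)$ of coherent words. Each $w\in W$ occurs along a path, whose ends satisfy $\alpha$ and hence $\beta$. So $w\in L(\beta)$ and $\theta_w\le\beta$. Thus $\alpha\le\beta$ is derivable.

Finally, the proof of Lemma~\ref{lem:main} does not use (N1), and in $\Ld$ nothing else depends on \ax{PInd}.
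\end{proof}

This proves items 1, 3 and 4 of Theorem~\ref{thm:main}.

\subsubsection{Canonical model}\label{sec:model}

\paragraph{Insight into the construction.}
Call an atom \emph{good} if it has a model, and \emph{bad} otherwise. If there is a bad atom, then \ax{L\"ob} or \ax{Min} provides one whose witnesses pass only through good atoms. We build a model of it by hanging models of good atoms from a new root. Values reached by a name of the root must be shared among the subtrees, and all other values can be made fresh. To witness an equality we merge two values. The normal form lets us choose them so that the merge violates no negative conjunct.

\paragraph{Formalization.}
Fix an atom $t$ and values $d_p$, for the names $p$ of $t$, such that $d_p=d_{p'}$ iff $p'\in E_t(p)$. Consider a data tree whose root has the label in $t$ and the value $d_\eps$. Put
\[D^t(q)=\{d_\eps\mid o_t(q)=1\}\ \cup\bigcup\{D_y(q_1)\mid y\text{ a child of the root},\ q\to_tq_1\}.\]

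\begin{lemma}\label{lem:glue}
The tree is a model of $t$ if and only if, for a suitable choice of the $d_p$:
\begin{enumerate}
\item[(C1)] for every value $d$, the set $\{q\in Q\mid d\in D^t(q)\}$ is a $t$-clique;
\item[(C2)] $D^t(p)\subseteq\{d_p\}$ for every name $p$ of $t$;
\item[(C3)] if $\tup{q\bowtie q'}\in t$, then $d\bowtie d'$ for some $d\in D^t(q)$ and $d'\in D^t(q')$.
\end{enumerate}
In that case $D^t(q)$ is the set of values that $q$ reaches from the root.
\end{lemma}
\begin{proof}
By \eqref{eq:lang}, $D^t(q)$ is the set of values reached by $q$ provided that the root evaluates the tests of $q$ as $t$ does. So the conditions hold in a model of $t$, with $d_p$ the value reached by $p$.

Conversely, we show by structural induction on $\varphi\in\Phi$ that the root satisfies $\varphi$ iff $\varphi\in t$. Labels and Boolean operators are clear, and $\tup q$ is treated as $\tup{q=q}$. For $\tup{q\bowtie q'}$, the induction hypothesis applies to the tests of $q$ and $q'$, so we may use $D^t$. If the diamond is in $t$, it holds by (C3). If $\tup{q=q'}\notin t$, it fails by (C1). Suppose that $\tup{q\neq q'}\notin t$ and that $D^t(q)$ and $D^t(q')$ are nonempty. Then $q,q'$ are live by (C1). By Lemma~\ref{lem:local}(c) they are names with $d_q=d_{q'}$. So the diamond fails by (C2).
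\end{proof}

Let $ts$ be coherent and let $M$ be a model of $s$. The \emph{contribution} of a value $e$ of $M$ is
\[C(e)=\pre_t\{q\in Q\mid e\in D_M(q)\}.\]
It is a $t$-clique by Lemma~\ref{lem:local}(d). To \emph{attach} $M$ is to make a copy of it a new subtree of the root, renaming its values as follows. If $C(e)$ contains a name $p$ of $t$, then $e$ becomes $d_p$. Otherwise $e$ becomes a \emph{fresh} value, one that is different from all $d_p$ and from all other values in use.

The renaming is well defined because $C(e)$ is a clique. It is also injective. Indeed, suppose that $e\neq e'$ and that $p\in C(e)$ and $p'\in C(e')$ are names. Then $\tup{p\neq p'}\in t$ by Lemma~\ref{lem:local}(d), so $d_p\neq d_{p'}$ by Lemma~\ref{lem:local}(b). Hence the copy is a model of $s$.

Attaching preserves (C2) by definition. It preserves (C1) as well. The set in (C1) for a fresh value is its contribution. The set for $d_p$ stays inside the clique $E_t(p)$; here we use that it lay inside $E_t(p)$ before, which holds for a model of $t$ and, by Lemma~\ref{lem:local}(a), for a bare root. These are the only trees from which we start attaching.

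\begin{lemma}\label{lem:path}
Let $w$ be a coherent word of good atoms. There are a data tree $M_w$ and a descending path from its root, with sequence of types $w$, whose final value $e_w$ satisfies $\{q\in Q\mid e_w\in D_{M_w}(q)\}=P(w)$.
\end{lemma}
\begin{proof}
For $w=t$ take any model of $t$. For $w=tv$ take a model of $t$ and attach $M_v$. Conditions (C1) and (C2) are preserved, and so is (C3), since no set $D^t(q)$ shrinks. So the result is a model of $t$. The contribution of $e_v$ is $\pre_tP(v)$. If it contains a name $p$, then $e_v$ becomes $d_p$, which is reached exactly by the members of $E_t(p)$. Otherwise it becomes fresh and is reached exactly by the members of $\pre_tP(v)$.
\end{proof}

\begin{lemma}\label{lem:wit}
If there is a bad atom, then there is a bad atom $t$ with the following property. For each $\tup{q\bowtie q'}\in t$ there are coherent words $w\in L(q)$ and $w'\in L(q')$, which begin with $t$ and whose other letters are good, such that:
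\begin{enumerate}
\item[(W1)] $\tup{p\bowtie p'}\in t$ for all $p\in P(w)$ and $p'\in P(w')$;
\item[(W2)] if $w'=tv'$ and $v'$ begins with $s$, then $t\wedge\tup{p\bowtie\step[s]p'}$ is consistent for all $p\in P(w)$ and $p'\in P(v')$; and likewise with $w$ and $w'$ exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be the disjunction of the good atoms. By assumption $\neg\chi$ is consistent. By (N3), conditions (W1) and (W2) hold as soon as $\tup{\mu_w\bowtie\mu_{w'}}$ is consistent.

\emph{The languages $\Lp$, $\Ld$ and $\Lr$.} Let $g=\neg\tup{\dpl[\neg\chi]}$. If $\neg\chi\wedge g$ were inconsistent, \ax{L\"ob} would give $g\equiv\true$, and then $\neg\chi\equiv\false$. So $t\wedge g$ is consistent for some bad atom $t$. Apply Theorem~\ref{thm:nf} to $\Phi\cup\{g\}$, for which $t\wedge g$ is an atom. By (N2), $t\wedge g\wedge\tup{\mu_w\bowtie\mu_{w'}}$ is consistent for some coherent $w\in L(q)$ and $w'\in L(q')$. Both words then begin with $t\wedge g$. Since $\step\le\dpl$ and $\step\dpl\le\dpl$, we have $g\le\neg\tup{\step[\neg(\chi\wedge g)]}$. So by coherence all later letters imply $\chi\wedge g$. Now restrict the letters to $\Phi$. This preserves coherence, profiles, membership in $L(q)$ and $L(q')$, and (W1) and (W2).

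\emph{The language $\Ls$.} For a set $B$ of bad atoms let $h_B=\neg\tup{\dst[\neg\chi\wedge\neg\bigvee B]}$. By \ax{Rt}, $h_B\le\neg\tup{\dst[\neg h_B]}$. Choose $B$ minimal such that $\neg\chi\wedge h_B$ is consistent. The set of all bad atoms has this property and $\emptyset$ does not, so we can pick $t\in B$. By minimality $\neg\chi\le\neg h_{B\setminus\{t\}}$, and therefore
\begin{equation}\label{eq:min}\neg\chi\wedge h_B\le\tup{\dst[t]}.\end{equation}
Applying \ax{Min} to $t$, we find that $h_B\wedge t\wedge\neg\tup{\dst[\neg t]\dst[t]}\wedge\neg\tup{\eps\neq\dst[t]}$ is consistent. By \eqref{eq:min} and \ax{Rt}, this expression implies
\[g=t\wedge\neg\tup{\dst[\neg t]\dst[\neg\chi]}\wedge\neg\tup{\eps\neq\dst[t]}.\]
By (N2), $g\wedge\tup{\mu_w\bowtie\mu_{w'}}$ is consistent for some coherent $w\in L(q)$ and $w'\in L(q')$. The first two conjuncts of $g$ force $w=t^jv$, where $j\ge1$ and $v$ is a possibly empty word of good atoms.

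We replace $w$ by the coherent word $tv$. It is still in $L(q)$, because the language of an expression $[\varphi_0]\dst[\varphi_1]\cdots\dst[\varphi_n]$ is closed under merging equal adjacent letters. Moreover $[g]\mu_w\sqsubseteq\mu_{tv}$. For nonempty $v$ this follows from \ax{Rt}. For empty $v$, note that \ax{D5} and \ax{D8} give $g\le\neg\tup{\dst[t]\neq\dst[t]}\wedge\tup{\dst[t]=\eps}$. So $[g]\mu_w\le[t][g]\dst[t]\sqsubseteq[t]$ by Fact~\ref{fact:incl}(c). After treating $w'$ in the same way, $\tup{\mu_w\bowtie\mu_{w'}}$ is still consistent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:path} it is enough to show that all atoms are good. Suppose not, and take $t$ from Lemma~\ref{lem:wit}. Choose values $d_p$ and start with a bare root.

For each $\tup{q\bowtie q'}\in t$ take the words $w,w'$ of that lemma. If $w=t$, let $e=d_\eps$. If $w=tv$, attach a new copy of $M_v$ and let $e$ be the value that $e_v$ becomes. Define $e'$ from $w'$ in the same way, using a separate copy. By \eqref{eq:lang}, $e\in D^t(q)$ and $e'\in D^t(q')$. If $P(w)$ contains a name $p$ of $t$, then $e=d_p$. Otherwise $e$ is fresh and has contribution $P(w)$. The same holds for $e'$.

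The resulting tree satisfies (C1) and (C2). We now secure (C3) for each diamond, changing only fresh values in the copies attached for that diamond.

\smallskip\noindent\emph{Verification for $\tup{q\neq q'}$.} If $e$ or $e'$ is fresh, they differ. Otherwise $e=d_p$ and $e'=d_{p'}$ for names $p\in P(w)$ and $p'\in P(w')$. By (W1), $\tup{p\neq p'}\in t$. So $e\neq e'$ by Lemma~\ref{lem:local}(b).

\smallskip\noindent\emph{Verification for $\tup{q=q'}$.} Up to symmetry there are three cases.
\begin{enumerate}
\item Neither value is fresh. Then $e=d_p$ and $e'=d_{p'}$ with $\tup{p=p'}\in t$ by (W1). So $e=e'$.
\item Both are fresh. Rename $e'$ to $e$. The two values lie in different copies, so each copy keeps its type. The set in (C1) for the merged value is $P(w)\cup P(w')$. It is a clique by (W1), and it contains no name. So (C1) and (C2) are preserved.
\item $e=d_p$ for a name $p\in P(w)$, and $e'$ is fresh. Then $P(w)=E_t(p)$, and $P(w')\subseteq E_t(p)$ by (W1). Write $w'=tv'$, let $s$ be the first letter of $v'$, and let $M'$ be the attached copy of $M_{v'}$.

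If $d_p$ does not occur in $M'$, rename $e'$ to $d_p$. The copy keeps its type. Conditions (C1) and (C2) are preserved, because $P(w')$ lies inside $E_t(p)$ and contains no name.

If $d_p$ occurs in $M'$, we change nothing. In this case there are a name $\tilde p\in E_t(p)=P(w)$ and some $p_1$ with $\tilde p\to_tp_1$ and $d_p\in D_{M'}(p_1)$. By (C2), $D_{M'}(p_1)=\{d_p\}$. Choose $q_1$ with $q'\to_tq_1$ and $v'\in L(q_1)$, so that $q_1\in P(v')$. By (W2) and Lemma~\ref{lem:local}(e), $\tup{p_1=q_1}\in s$. Since $M'$ is a model of $s$, we get $d_p\in D_{M'}(q_1)\subseteq D^t(q')$. So $d_p$ already witnesses the equality.
\end{enumerate}
By Lemma~\ref{lem:glue} the tree is a model of $t$. This contradicts the choice of $t$.
\end{proof}

\section{No Finite Axiomatization for Child and Descendant}\label{sec:neg}

By interdefinability we may work in $\XP(\dow,\dpl)$, with $\dst$ abbreviating $\eps\cup\dpl$. Call a node \emph{black} if it has a child that is a leaf, and \emph{white} otherwise. Black nodes are defined by $b=\tup{\dow[\neg\tup\dow]}$. For $k\ge1$ put
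\[\alpha_k=(\dow[\neg b])^k\,\dpl[b],\qquad\qquad\beta_k=\dst\,(\dow[\neg b])^k\,\dow[b]\,\dst .\]
The inequality $\alpha_k\le\beta_k$ is valid, as one sees by looking at the first black node after the initial $k$ white ones. Hence $\tup{\eps=\alpha_k}\le\tup{\eps=\beta_k}$ is valid too.

\begin{theorem}\label{thm:neg}
Let $\Sigma$ be a finite set of sound schemes of $\XP(\dow,\dpl)$. For all sufficiently large $k$:
\begin{enumerate}
\item $\tup{\eps=\alpha_k}\le\tup{\eps=\beta_k}$ is not derivable from $\Sigma$ in equational logic;
\item $\alpha_k\le\beta_k$ is not derivable in equational logic from $\Sigma$ together with all valid node equivalences.
\end{enumerate}
\end{theorem}

The first item is item~2 of Theorem~\ref{thm:main}. The second shows that \ax{PInd} cannot be replaced by finitely many schemes, even if \ax{DInd} is kept.

\subsection{The cut semantics}

\paragraph{Insight into the construction.}
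We use a long path on which a run of $k$ white nodes is followed by a black node exactly once. We forbid $\dow$, but not $\dpl$, to use the edge where this happens. A scheme much smaller than $k$ cannot notice the missing edge. The difficulty is that its metavariables may stand for arbitrarily large expressions. We handle this by surrounding the path with enough side branches to make all tests uninformative.

\paragraph{Formalization.}
All nodes will have the same label. For $h\ge1$ and a colour $c$, define a tree $V_h^c$ recursively. Below its root there are two copies of $V_j^{c'}$ for every $1\le j<h$ and both colours $c'$. If $c$ is black or $h=1$, there are also two leaves. For $h\ge2$ the root has height $h$ and colour $c$. The \emph{kind} of a node is the pair formed by its height and colour. It determines the shape of the subtree at the node, and each kind is defined by a data-free node expression.

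Fix $k$. For large $n$ put $N=n+1+nk$ and $h=n+N$. In $V_h^{\mathrm{white}}$ choose a path $x_0,\dots,x_N$ from the root such that $x_i$ has height $h-i$ and the black nodes are exactly $x_{n+1},x_{n+1+k},\dots,x_N$. The data tree $S_n$ has two variants. In the \emph{plain} variant all values are distinct. In the \emph{joined} variant $\val(x_0)=\val(x_N)$, and there is no other coincidence.

The \emph{cut semantics} $\sem\cdot'$ on $S_n$ is defined like $\sem\cdot$, except that $\sem\dow'$ omits all edges from height $h-n$ to height $h-n-1$. The relation $\sem\dpl'$ is still the descendant relation. On our path the only omitted edge is $(x_n,x_{n+1})$.

A node is \emph{high} if its height is at least $n$; all $x_i$ are high. A pair $(x,y)$, with $y$ in the subtree at $x$, is \emph{low} if no node on its path other than $x$ is high. The path of a low pair uses no omitted edge, and its subpaths are low.

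Let $\Xi$ be a finite set of expressions closed under subexpressions. The \emph{trace} of $(x,y)$ is the word of standard valuations of the node expressions of $\Xi$ along its path, with $x$ excluded. For a path expression $\gamma\in\Xi$, a node $x$ and any valuation $v$, let $Y(\gamma,x,v)$ be the set of $y$ such that $v$ followed by the trace of $(x,y)$ is in $L(\gamma)$. A subset of $Y(\gamma,x,v)$ is \emph{dense} if it contains all its members $y$ with $(x,y)$ low.

\begin{lemma}\label{lem:low}
For all $n$ large enough in terms of $\Xi$:
\begin{enumerate}
\item[(a)] At high nodes other than the root, the truth of each node expression of $\Xi$ depends only on the colour.
\item[(b)] Let $Y_i$ be dense in $Y(\gamma_i,x,v)$, and let $y_i\in Y_i$, for $i=1,2$. Suppose that $\val(y_1)\bowtie\val(y_2)$. Then there are witnesses with the same properties and with $(x,y_1)$ and $(x,y_2)$ low, unless $\bowtie$ is equality and $\{y_1,y_2\}=\{x_0,x_N\}$.
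\item[(c)] The node expressions of $\Xi$ have the same truth values in both semantics at all nodes other than the root. In the plain variant this also holds at the root.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The subtrees at nodes other than the root have pairwise distinct values. For such data, we show by induction on $\psi$ that its truth at the root of $V_j^c$ is eventually constant in $j$. Once the tests of a diamond have become constant, the inclusion of $V_j^c$ in $V_{j+1}^c$ that maps root to root preserves these tests, and hence preserves witnesses. From then on the truth of the diamond is monotone in $j$.

(b) Call nonempty traces $w,w'$ equivalent if $vw\in L(\gamma)\Leftrightarrow vw'\in L(\gamma)$ for all valuations $v$ and all $\gamma\in\Xi$. There are finitely many classes. The set of classes realized from the root of $V_j^c$ grows with $j$, so it is constant for $j\ge n$ if $n$ is large. If $x$ has height at most $n$, all pairs from $x$ are low. Otherwise each nonempty trace from $x$ is equivalent to the trace of a low pair, and in fact of two different low pairs, since subtrees come in two copies.

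If $\bowtie$ is equality and we are not in the exceptional case, then $y_1=y_2$. Unless this node is $x$, replace it by one low equivalent. If $\bowtie$ is inequality, replace the $y_i$ different from $x$ by distinct low equivalents. These are not high, so they differ from $x_N$, and the two values remain different.

(c) Use induction on the expression, treating $\tup\gamma$ as $\tup{\gamma=\gamma}$. If the tests of $\gamma$ agree in the two semantics, then the nodes that $\gamma$ reaches from $x$ form, in each semantics, a dense subset of the same set $Y(\gamma,x,v)$. Now apply (b).
\end{proof}

\subsection{Small schemes survive the cut}

\begin{lemma}\label{lem:transfer}
Let $\mathcal F$ be a finite set of terms, closed under subterms, each with at most $s$ symbols, and let $k>s$. Let $\tau$ substitute expressions for their metavariables. For all large $n$ and either variant of $S_n$, there is a substitution $\tau'$ such that:
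\begin{enumerate}
\item[(i)] $\sem{\tau'F}=\sem{\tau F}'$ for all node terms $F\in\mathcal F$;
\item[(ii)] $(x_0,x_N)\in\sem{\tau'F}$ iff $(x_0,x_N)\in\sem{\tau F}'$, for all path terms $F\in\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Xi$ consist of the subexpressions of all $\tau F$, and take $n$ large. Put $z=sk+1$ and $Z=\{i\mid n-z\le i\le n+z\}$. We choose $\tau'$ as follows.
\begin{itemize}
\item For a node metavariable $X$, let $\sem{\tau'X}=\sem{\tau X}'$.
\item For a path metavariable $X$, obtain $\sem{\tau'X}$ from $\sem{\tau X}'$ by deleting the pairs that are not low and have an endpoint of height $h-i$ with $i\in Z$.
\end{itemize}
Such expressions exist. The cut truth values at a node depend only on its kind, by Lemma~\ref{lem:low}(c) and because the root is the only node of its kind. The omitted edges are determined by heights. So the required sets are unions of kinds, and the required relations are finite unions of relations $\sem{[\kappa_0]\dow[\kappa_1]\cdots\dow[\kappa_j]}$, where the $\kappa_i$ define kinds.

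We prove (i) and (ii) by simultaneous induction on $F$. For (i), the only nontrivial case is $\tup{F_1\bowtie F_2}$, to which $\tup{F_1}$ reduces. The tests in $F_1,F_2$ satisfy (i). So at any node $x$, with $v$ the cut valuation at $x$, the nodes reached by $\sem{\tau'F_i}$ and by $\sem{\tau F_i}'$ form dense subsets of $Y(\tau F_i,x,v)$. By Lemma~\ref{lem:low}(b), the two diamonds can differ only through the witnesses $\{x_0,x_N\}$. But $(x_0,x_0)$ is low, and $(x_0,x_N)$ is covered by (ii).

For (ii), distribute unions. We may then assume that $F$ is a product of at most $s$ factors, each of which is $\dow$, $\dpl$, a test or a metavariable. A \emph{match} is a sequence of breakpoints $0=i_0\le i_1\le\dots\le i_m=N$ such that the $j$-th factor relates $x_{i_{j-1}}$ to $x_{i_j}$. The \emph{length} of that factor is $i_j-i_{j-1}$. By Lemma~\ref{lem:low}(a,c), whether a factor of length zero holds at $x_i$, for $i\ge1$, depends only on the colour of $x_i$.

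\smallskip\noindent\emph{From $\tau'$ to the cut semantics.}
A match for $\tau'F$ is a match for $\tau F$ in the cut semantics, unless a factor $\dow$ occupies $(n,n+1)$. Suppose that one does. By the choice of $\tau'$, every factor of positive length with an endpoint in $Z$ is $\dow$ or $\dpl$.

Move left from $n$ across factors that are $\dow$ or have length zero. We stop at a position $n-a$ with $a<s$, which is the right end of a factor $G_1=\dpl$. Next, let $G_2$ be the first factor to the right of $n+1$ whose length exceeds $k$. It exists because $n>s$. It starts at a position at most $n+1+sk\in Z$, so $G_2=\dpl$.

Add $k$ to every breakpoint from the end of $G_1$ to the start of $G_2$. Positions in $[n-a,n]$ move into $[n+2,n+k]$, since $k\ge a+2$, and so remain white. Positions beyond $n$ keep their colour by periodicity. The factors between $G_1$ and $G_2$ are $\dow$, $\dpl$ or of length zero, so they still hold. The factor $G_2$ still has positive length, and the omitted edge now lies inside $G_1$. This is a match in the cut semantics.

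\smallskip\noindent\emph{From the cut semantics to $\tau'$.}
Take a match for $\tau F$ in the cut semantics. Refine it by expanding each $\tau X$ into factors $\dow$, $\dpl$ and tests. The number of factors is bounded independently of $n$. The omitted edge lies inside a factor $\dpl$, from some $i\le n$ to some $j\ge n+1$.

If $i\in Z$, then for large $n$ an earlier factor has length greater than $z+1$, and so is $\dpl$. Subtract $z+1$ from all breakpoints from the end of that factor to $i$. They stay in the white stretch $[1,n]$. If $j\in Z$, then for large $n$ a later factor has length greater than $zk$, and so is $\dpl$. Add $zk$ to all breakpoints from $j$ to the start of that factor. They keep their colours.

The result is a match in the cut semantics with no breakpoint in $Z$. None of the pairs that it uses for metavariables has been deleted, so it is a match for $\tau'F$.
\end{proof}

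\begin{proof}[Proof of Theorem~\ref{thm:neg}]
For each path scheme $F\equiv G$ in $\Sigma$, consider also the sound schemes
\[YFY'\equiv YGY'\qquad\text{and}\qquad\tup{X\bowtie YFY'}\equiv\tup{X\bowtie YGY'},\]
with new metavariables $X,Y,Y'$. Let $s$ bound the number of symbols in these schemes and in those of $\Sigma$, and let $k>s$. Each of these schemes holds under every substitution $\tau'$ in the standard semantics. So by Lemma~\ref{lem:transfer}, the two sides of any one instance agree in the cut semantics for all large $n$: at every node for a node scheme, and on $(x_0,x_N)$ for a path scheme.

For large $n$ we have $(x_0,x_N)\in\sem{\alpha_k}'$. On the other hand $(x_0,x_N)\notin\sem{\beta_k}'$. Indeed, $x_{n+1}$ is the only black node on the path that is preceded by $k$ white nodes, and the edge into it is omitted.

\emph{Item 1.} Use the joined variant. Put $\varphi\approx\psi$ if $\sem\varphi'=\sem\psi'$ for all large $n$. Put $\alpha\approx\beta$ if $\tup{\gamma\bowtie\eta\alpha\zeta}\approx\tup{\gamma\bowtie\eta\beta\zeta}$ for all $\gamma,\eta,\zeta$ and both comparisons. The cut semantics is compositional and satisfies the semiring laws, \ax{D1}, \ax{D2} and \ax{D6}. So $\approx$ is a congruence. It contains all instances of $\Sigma$, and therefore all derivable equivalences. But in the cut semantics the root satisfies $\tup{\eps=\alpha_k}$ and does not satisfy $\tup{\eps=\beta_k}$.

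\emph{Item 2.} Use the plain variant. Put $\varphi\approx\psi$ if $\varphi\equiv\psi$ is valid. Put $\alpha\approx\beta$ if $\alpha\equiv\beta$ is valid and, for all $\eta$ and $\zeta$, the relations $\sem{\eta\alpha\zeta}'$ and $\sem{\eta\beta\zeta}'$ agree on $(x_0,x_N)$ for all large $n$. By Lemma~\ref{lem:low}(c), $\varphi\approx\psi$ implies $[\varphi]\approx[\psi]$, and so $\approx$ is a congruence. It contains the instances of $\Sigma$ and all valid node equivalences, but $\alpha_k\cup\beta_k\not\approx\beta_k$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Over finite data trees, a downward fragment of $\XP$ has a finite equational axiomatization exactly when it does not combine `child' with a transitive axis. In the remaining cases induction rules give completeness. The same schemes for data serve in all the languages we considered.

Our results concern finite trees. This makes no difference for the `child' axis alone, but it does for the transitive axes: \ax{L\"ob} and \ax{Min} fail on infinite trees, and the proof of Lemma~\ref{lem:main} depends on them. We leave that case open, as well as the `parent' and `sibling' axes mentioned in~\cite{ADFF}. We also do not know whether \ax{DInd} can be replaced by finitely many schemes when \ax{PInd} is kept.

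\begin{thebibliography}{10}
\bibitem{ADFF} S.~Abriola, M.~E. Descotte, R.~Fervari and S.~Figueira. Axiomatizations for downward XPath on data trees. \emph{J. Comput. Syst. Sci.} 89:209--245, 2017. arXiv:1605.04271.
\bibitem{AFG} S.~Abriola, S.~Figueira and N.~Gonz\'alez. Axiomatization of XPath with general data comparison. \emph{J. Appl. Non-Classical Logics}, 2024.
\bibitem{Ant} V.~Antimirov. Partial derivatives of regular expressions and finite automaton constructions. \emph{Theoret. Comput. Sci.} 155:291--319, 1996.
\bibitem{AF} C.~Areces and R.~Fervari. Axiomatizing hybrid XPath with data. \emph{Log. Methods Comput. Sci.} 17(3):5, 2021.
\bibitem{BLS} D.~Baelde, S.~Lunel and S.~Schmitz. A sequent calculus for a modal logic on finite data trees. In \emph{CSL 2016}, LIPIcs 62, 32:1--32:16.
\bibitem{BMR} P.~Blackburn, W.~Meyer-Viol and M.~de Rijke. A proof system for finite trees. In \emph{CSL 1995}, LNCS 1092.
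\bibitem{CLM} B.~ten Cate, T.~Litak and M.~Marx. Complete axiomatizations for XPath fragments. \emph{J. Appl. Logic} 8(2):153--172, 2010.
\bibitem{Fig} D.~Figueira. Decidability of downward XPath. \emph{ACM Trans. Comput. Logic} 13(4), 2012.
\bibitem{Koz} D.~Kozen. On the coalgebraic theory of Kleene algebra with tests. In \emph{Rohit Parikh on Logic, Language and Society}, Springer, 2017.
\bibitem{KS} D.~Kozen and A.~Silva. Left-handed completeness. \emph{Theoret. Comput. Sci.} 807:220--233, 2020.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:seg}}\label{app}

Write $\ell_t=[t]\dow$. By \eqref{eq:der}, $\ell_tq'\le q$ whenever $q\to_tq'$.

\paragraph{The language $\Ld$.}
Measure a path expression by its number of symbols other than $\eps$. By induction on $q$, if $q\to_tq'$ then either $q'$ is shorter than $q$, or $q'=q$ and $q$ begins with $\dst$. In the latter case $\dst q\le q$ by \ax{Rt}.

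A \emph{pattern} is a possibly empty product of letters $\ell_t$ and $\dst$. In a \emph{run} on a pattern, a letter $\ell_t$ performs a transition $\to_t$ in $Q$. A letter $\dst$ stays in the current state, which must begin with $\dst$. A pattern $\pi$ \emph{connects} $(q,q')$ if it has a run from $q$ to $q'$. In that case $\pi q'\le q$. Every run changes state at most $|Q|$ times.

Let $K=2|Q|^3+1$. We claim that for every pattern $\pi$ there is a pattern $\pi'\ge\pi$, with at most $K$ letters, that connects every pair connected by $\pi$. Choose one run for each such pair, and mark the letters at which some chosen run changes state. At most $|Q|^3$ letters are marked. Replace each maximal block of unmarked letters by a single $\dst$. Throughout such a block each chosen run stays in a state that begins with $\dst$, so the runs survive. Moreover $\pi\le\pi'$, because $\ell_t\le\dst$ and $\dst\dst\le\dst$.

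Let $\sigma_u$ be the union of the patterns with at most $K$ letters that connect all pairs in $\to_u$. It depends only on the relation $\to_u$, so there are finitely many such expressions. The empty pattern shows that $\eps\le\sigma_\lambda$. The claim, applied to $\ell_t\pi$ for each summand $\pi$ of $\sigma_u$, shows that $\ell_t\sigma_u\le\sigma_{tu}$. Finally, $\sigma_uq'\le q$ for $q\to_uq'$ holds summand by summand.

\paragraph{The language $\Lr$.}
We use the completeness of left-handed Kleene algebra~\cite{KS}: every inclusion between the languages of two regular expressions follows from the idempotent semiring laws, the axiom $1+xx^*\le x^*$ and the rule $xy\le y\Rightarrow x^*y\le y$. Substituting $\ell_t$ for the letter $t$, every such inclusion over the alphabet of atoms becomes derivable in our system.

Let $\sigma_u$ be a regular expression in the $\ell_t$ for the regular language $\{v\mid{\to_u}\subseteq{\to_v}\}$, chosen to depend only on $\to_u$. Then $\eps\le\sigma_\lambda$ and $\ell_t\sigma_u\le\sigma_{tu}$ are inclusions of languages, so they are derivable.

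For the last property, enumerate $Q=\{r_1,\dots,r_m\}$ and follow Kleene's construction. Let $R^0_{q,q'}$ be the union of the $\ell_t$ with $q\to_tq'$, together with $\eps$ if $q=q'$. Put
\[R^{j}_{q,q'}=R^{j-1}_{q,q'}\ \cup\ R^{j-1}_{q,r_j}\,(R^{j-1}_{r_j,r_j})^*\,R^{j-1}_{r_j,q'} .\]
By induction on $j$, using \ax{PInd} for the starred factor, $R^j_{q,q'}\,q'\le q$. The expression $R^m_{q,q'}$ denotes $\{v\mid q\to_vq'\}$. If $q\to_uq'$, this language contains that of $\sigma_u$. Hence $\sigma_uq'\le R^m_{q,q'}\,q'\le q$.\qed

\end{document}
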